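\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\AX}{\mathrm{AX}_4}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\op}{op}

\begin{document}

\title{An Easton-like Theorem for All Cardinals\\ under Dependent Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

When the power set of an infinite cardinal $\kappa$ cannot be well-ordered, its size can still be measured by
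\[ \theta(\kappa)=\sup\{\alpha\in\Ord \mid \Pow(\kappa)\text{ can be mapped onto }\alpha\}. \]
This is a cardinal $\geq\kappa^{++}$, and it is weakly increasing in $\kappa$. Fernengel and Koepke \cite{FK13,FK16} proved that nothing more can be said in $\ZF$. In \cite{FK18} they observed two further restrictions in the presence of Dependent Choice ($\DC$):
\begin{itemize}
\item $\theta(\kappa)$ has uncountable cofinality;
\item in a cofinality-preserving extension of a model of $\ZFC$, $\theta(\kappa)$ is not the successor of a cardinal of countable cofinality.
\end{itemize}
We prove that this list is complete for all cardinals simultaneously. We also find the corresponding lists for the higher forms of $\DC$, and for $\DC$ together with Shelah's axiom $\AX$ \cite{Shelah}, which says that $[\lambda]^{\aleph_0}$ is well-orderable for every cardinal $\lambda$.

A \emph{ground model} is a countable transitive model $M$ of $\ZFC+\GCH$. Functions on its class $\Card$ of infinite cardinals are assumed to be definable over $M$ with parameters, and cardinal arithmetic is computed in $M$. An \emph{extension} of $M$ is a transitive model $N\supseteq M$ of $\ZF$ with the same ordinals. It \emph{realizes} $F$ if it has the same cofinalities as $M$, hence the same cardinals, and $\theta^N(\kappa)=F(\kappa)$ for all $\kappa\in\Card$.

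\begin{theorem}\label{thm1}
Let $M$ be a ground model and $F:\Card\to\Card$ a function of $M$. Then $F$ is realized by an extension satisfying $\DC$ if and only if, for all $\kappa,\lambda\in\Card$,
\begin{enumerate}[i.]
\item $F(\kappa)\geq\kappa^{++}$;
\item $F(\kappa)\leq F(\lambda)$ whenever $\kappa<\lambda$;
\item $\cf F(\kappa)>\omega$;
\item if $F(\kappa)=\alpha^+$, then $\cf\alpha>\omega$.
\end{enumerate}
It is realized by an extension satisfying $\DC+\AX$ if and only if, in addition, $F(\aleph_0)$ is a successor cardinal $\beta^+$ and $\beta^\kappa<F(\kappa)$ for all $\kappa\in\Card$.
\end{theorem}

Recall the principle $\DC_\delta$: if for every $s\in X^{<\delta}$ there is $x\in X$ with $s\mathrel{R}x$, then there is $f:\delta\to X$ with $(f\res j)\mathrel{R}f(j)$ for all $j<\delta$. We write $\DC_{<\mu}$ for ``$\DC_\delta$ for all cardinals $\delta<\mu$''. Thus $\DC$ is $\DC_{<\aleph_1}$, and $\DC_\lambda$ is $\DC_{<\lambda^+}$.

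\begin{theorem}\label{thm2}
Let $M$ be a ground model, $\mu$ an infinite regular cardinal of $M$, and $F:\Card\to\Card$ a function of $M$. Suppose that, for all $\kappa,\lambda\in\Card$,
\begin{enumerate}[i.]
\item $F(\kappa)\geq\kappa^{++}$;
\item $F(\kappa)\leq F(\lambda)$ whenever $\kappa<\lambda$;
\item if $F(\kappa)$ is a limit cardinal, then $\cf F(\kappa)\geq\mu$;
\item if $F(\kappa)=\alpha^+$, then $\cf\alpha\geq\min(\kappa^+,\mu)$;
\item if $\kappa$ is singular and $F(\nu)<\mu$ for all $\nu<\kappa$, then $F(\kappa)=(\beta_\kappa^\kappa)^+$, where $\beta_\kappa$ is the supremum of the cardinal predecessors of these $F(\nu)$.
\end{enumerate}
Then $F$ is realized by an extension satisfying $\DC_{<\mu}$. Conversely, if $F$ is realized by such an extension, then i--iv hold, and so does v if $M\models V=L$.
\end{theorem}

Condition v is the Singular Cardinals Hypothesis in the region where $\DC_{<\mu}$ well-orders the power sets. It is vacuous if $\mu<\aleph_\omega$ or $F(\aleph_0)\geq\mu$. In these cases Theorem~\ref{thm2} is an equivalence over every ground model. Over $L$ it is an equivalence for all $\mu$ and $F$.

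Both theorems are choiceless analogues of Easton's Theorem \cite{Easton}. The case $\mu=\aleph_0$ of Theorem~\ref{thm2} is the theorem of \cite{FK13,FK16}. The closest earlier result is the main theorem of \cite{FK18}, which prescribes $\theta$ on a \emph{set} of \emph{uncountable} cardinals in a model of $\DC+\AX$, subject to i--iv of Theorem~\ref{thm1}. As explained there, the tree forcing that handles all cardinals in \cite{FK16} loses its homogeneity when countably many branches are allowed.

Our forcing adds only $\mu$ Cohen subsets to each large regular cardinal. They are arranged in columns, which the automorphisms may cut and splice at finitely many places. The large values of $\theta$ come from a generic colouring, which adds no sets of ordinals to the symmetric model. Several ingredients are borrowed. The idea of hiding the link between a subset of a singular cardinal and its bounded parts is due to Gitik and Koepke \cite{GK}. Keeping a surjection onto each $\delta<F(\kappa)$, but not their union, comes from \cite{FK13}, and our ban on cuts at limit levels corresponds to the ban on splitting at limits in \cite{FK16}. Karagila and Schlicht \cite{KS} showed that a generic surjection from the Dedekind-finite set of Cohen's model onto an ordinal adds no sets of ordinals. The preservation of $\DC_{<\mu}$ follows the pattern of \cite{Karagila}.

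\bigskip

We carry out one construction for both theorems. Work in $M$. Fix infinite regular cardinals $\rho\leq\mu$ and a cardinal $h(\nu)\geq1$ for each regular $\nu<\rho$, and let $\beta$ be the supremum of the $h(\nu)$. The power sets of cardinals below $\rho$ will be well-orderable. For the first part of Theorem~\ref{thm1} one has $\mu=\aleph_1$, $\rho=\aleph_0$ and $\beta=0$. Assume that $F$ is weakly increasing and that, for all cardinals $\kappa\geq\rho$,
\begin{itemize}
\item[(A)] $(\kappa+\beta)^\kappa<F(\kappa)$;
\item[(B)] $\cf F(\kappa)\geq\mu$;
\item[(C)] $\alpha^\delta<F(\kappa)$ for all cardinals $\alpha<F(\kappa)$ and $\delta<\min(\kappa^+,\mu)$.
\end{itemize}

Intervals such as $[\rho,\eta]$ are intervals of cardinals. Let
\[ A=\{(\nu,i)\mid \nu\in\Card,\ \nu\geq\rho,\ i<\mu\}. \]
We call $\nu$ the \emph{level} and $i$ the \emph{column} of $(\nu,i)$. A \emph{rectangle} is a set $[\rho,\eta]\times e$ with $e\subseteq\mu$ and $|e|<\mu$.

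Put $h(\nu)=\mu$ for regular $\nu\geq\rho$. Let $Q$ be the Easton product that adds $h(\nu)$ Cohen subsets to each regular $\nu$. Its elements are the functions $q$ into $2$ such that
\begin{itemize}
\item $\dom q$ is a set of triples $(\nu,i,\xi)$ with $\nu$ regular, $i<h(\nu)$ and $\xi<\nu$;
\item for every regular $\gamma$, fewer than $\gamma$ of these triples have $\nu\leq\gamma$.
\end{itemize}
We say that the entry $q(\nu,i,\xi)$ is located at $(\nu,i)$. The class forcing $P$ consists of the disjoint unions $p=q\cup c$ such that
\begin{itemize}
\item $q\in Q$;
\item $c$ is a partial function on $A$ with $c(\nu,i)<F(\nu)$, called the \emph{colouring} of $p$;
\item all entries of $q$ and $c$ at levels $\geq\rho$ are located in one rectangle.
\end{itemize}
The order is reverse inclusion. If two conditions agree on their common domain, their union is a condition.

We write $p^{\leq\eta}$ and $p^{>\eta}$ for the parts of $p$ at levels $\leq\eta$ and $>\eta$, and use the same superscripts for forcings. For $\eta\geq\rho$ the set $P_\eta=P^{\leq\eta}$ is a factor of $P$. For $T\subseteq A$, let $p\res T$ consist of the entries of $p$ located in $T$, together with all entries at levels below $\rho$. If $E$ is a rectangle, then $Q_E=\{q\res E\mid q\in Q\}$ is also a factor of $P$, and it is an ordinary set-sized Easton product. We use the following facts from \cite{Easton}; see \cite[Chapter 15]{Jech}. In them $\delta$ is regular.
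\begin{itemize}
\item[(E1)] $Q_E$ preserves cofinalities.
\item[(E2)] $Q^{\leq\delta}$ and $Q_E^{\leq\delta}$ have the $\delta^+$-chain condition. The forcing $Q_E^{>\delta}$ is $\leq\delta$-closed, that is, descending sequences of length $\leq\delta$ have lower bounds.
\item[(E3)] In an extension by the product of a $\delta^+$-c.c.\ forcing and a $\leq\delta$-closed forcing, every function from $\delta$ into $M$ lies in the extension by the first factor.
\end{itemize}

A function defined on $[\rho,\eta]$, or on all cardinals $\geq\rho$, is a \emph{step function} if its domain is a union of finitely many intervals on which it is constant, each beginning at $\rho$ or at a successor cardinal. So at a limit cardinal $\kappa>\rho$ a step function takes the same value as at all sufficiently large $\nu<\kappa$. Let $\Gamma$ be the group of pairs $g=(\pi,\sigma)$ such that
\begin{itemize}
\item $\pi=(\pi_\nu\mid\nu\geq\rho)$ is a step function whose values are permutations of $\mu$;
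\item $\sigma=(\sigma_\nu\mid\nu\geq\rho)$, where $\sigma_\nu$ is a permutation of $F(\nu)$;
\item $\pi_\nu=\id$ and $\sigma_\nu=\id$ for all sufficiently large $\nu$, so that $g$ is coded by a set.
\end{itemize}
The pair $g$ acts on conditions by moving the entries located at $(\nu,i)\in A$ to $(\nu,\pi_\nu(i))$, and by replacing each colour $a$ at level $\nu$ with $\sigma_\nu(a)$. It leaves the levels below $\rho$ alone. Since $\pi$ takes finitely many values, the image of a rectangle is contained in a rectangle. Hence $g$ is an automorphism of $P$ and of each $P_\eta$. Replacing $g$ by the identity above $\eta$ gives an element $g^{\leq\eta}$ of $\Gamma$ with the same action on $P_\eta$-names.

A \emph{support} is a pair $(E,D)$, where $E$ is a rectangle and $D=(D_\nu\mid\nu\geq\rho)$ satisfies
\begin{itemize}
\item $D_\nu\subseteq F(\nu)$ and $|D_\nu|<F(\nu)$;
\item $D_\nu\neq\emptyset$ for fewer than $\mu$ many $\nu$.
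\end{itemize}
Let $\Fix(E,D)$ be the group of all $(\pi,\sigma)\in\Gamma$ such that $\pi$ fixes $E$ pointwise and each $\sigma_\nu$ fixes $D_\nu$ pointwise. Every conjugate of such a group contains another one. By (B) and the regularity of $\mu$, any fewer than $\mu$ supports are contained in a single support. A name is \emph{symmetric}, with support $(E,D)$, if it is fixed by $\Fix(E,D)$. Let $\HS$ be the class of hereditarily symmetric names, and $\HS_\eta$ the class of $P_\eta$-names in $\HS$.

Let $G\subseteq P$ be a filter meeting every dense class definable over $M$, and put
\[ N=\{\dot x^G\mid \dot x\in\HS\},\qquad N_\eta=\{\dot x^G\mid \dot x\in\HS_\eta\}. \]
Each $N_\eta$ is a symmetric extension by a set forcing, hence a transitive model of $\ZF$ \cite[Chapter 15]{Jech}, and $N$ is their increasing union.

The symbol $\Vdash$ denotes forcing for $N$. An atomic formula with names in $\HS_\eta$ is forced by $p$ if $p^{\leq\eta}$ forces it in $P_\eta$; this does not depend on $\eta$. The recursion for compound formulas is the usual one, with quantifiers ranging over $\HS$. Thus $\Vdash$ is definable in $M$ for each formula, and the usual inductions give the truth lemma and the symmetry lemma.

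For a rectangle $E$ let $G_E=G\cap Q_E$. Every $Q_E$-name is in $\HS$, so $M[G_E]\subseteq N$. By density, some condition in $G$ colours every point of $E$. We write $c_E$ for its colouring restricted to $E$. Note that $c_E\in G$, and in particular $c_E\in M$.

\begin{lemma}\label{restrict}
Let $T$ be a finite union of sets $[\rho,\eta]\times e$, where in each case $e=\mu$ or $|e|<\mu$. Suppose that the names $\vec x$ from $\HS$ are fixed by every $(\pi,\id)\in\Gamma$ for which $\pi$ fixes $T$ pointwise. If $p\Vdash\varphi(\vec x)$, then $p\res T\Vdash\varphi(\vec x)$.
\end{lemma}

\begin{proof}
Otherwise some $r\leq p\res T$ forces $\neg\varphi(\vec x)$. Choose a rectangle $[\rho,\eta^*]\times e^*$ containing all entries of $p$ and $r$ at levels $\geq\rho$. The section $T_\nu=\{i\mid(\nu,i)\in T\}$ is a step function of $\nu$, and either $T_\nu=\mu$ or $|T_\nu\cup e^*|<\mu$. So on each step within $[\rho,\eta^*]$ we can choose a permutation of $\mu$ that fixes $T_\nu$ pointwise and maps $e^*\setminus T_\nu$ into $\mu\setminus e^*$. With the identity above $\eta^*$, this defines $g=(\pi,\id)\in\Gamma$.

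Now $(gp)\res T=p\res T\subseteq r$, and the other entries of $gp$ lie in columns outside $e^*$. Hence $gp$ is compatible with $r$. But $gp\Vdash\varphi(\vec x)$, a contradiction.
\end{proof}

For $\kappa\in\Card$, a \emph{$\kappa$-name} is a set $\tau$ of at most $\kappa$ pairs $(\check\xi,q)$ with $\xi<\kappa$ and $q\in Q_E^{\leq\kappa}$, for one rectangle $E$. Each such $q$ has at most $\kappa$ entries. So if $\kappa\geq\rho$, we may take $E=[\rho,\kappa]\times e_\tau$ with $|e_\tau|\leq\kappa$ and $|e_\tau|<\mu$. If $\kappa<\rho$, we may take $E=\emptyset$.

\begin{lemma}\label{approx}
Every set of ordinals in $N$ belongs to $M[G_E]$ for some rectangle $E$. Hence $N$ has the same cofinalities and cardinals as $M$. Every subset of $\kappa\in\Card$ in $N$ has a $\kappa$-name.
\end{lemma}

\begin{proof}
Let $X=\dot X^G\subseteq\alpha$, where $\dot X$ has support $(E,D)$. If $c_E\subseteq p\in G$, then $p\res E=q\cup c_E$ for some $q\in G_E$. By Lemma~\ref{restrict},
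\[ X=\{\xi<\alpha\mid\exists q\in G_E\ \ q\cup c_E\Vdash\check\xi\in\dot X\}\in M[G_E]. \]
Maps between ordinals are coded by sets of ordinals, so (E1) gives the second assertion.

Now let $X\subseteq\kappa$. If $\kappa$ is regular, then $X\in M[G_E^{\leq\kappa}]$ by (E3), and by (E2) a nice name for $X$ is a $\kappa$-name. If $\kappa$ is singular, let $\delta=\cf\kappa$, and fix in $M$ regular cardinals $\kappa_j<\kappa$, $j<\delta$, cofinal in $\kappa$. In $M[G_E]$ choose $\kappa_j$-names $\tau_j$ over $Q_E$ for the sets $X\cap\kappa_j$. By (E3), $(\tau_j\mid j<\delta)\in M[G_E^{\leq\delta}]$. So $M$ contains a sequence of maximal antichains $W_j\subseteq Q_E^{\leq\delta}$ of size $\leq\delta$, and a family of $\kappa_j$-names $\tau_{j,s}$ over $Q_E$ for $s\in W_j$, such that $\tau_j=\tau_{j,s}$ when $s\in W_j\cap G$. Then
\[ \{(\check\xi,s\cup q)\mid j<\delta,\ s\in W_j,\ (\check\xi,q)\in\tau_{j,s},\ s\text{ and }q\text{ are compatible}\} \]
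is a $\kappa$-name for $X$.
\end{proof}

We do not claim that $M[G]$ satisfies Replacement or Power Set. For $N$, both follow from Lemma~\ref{restrict}.

\begin{lemma}\label{zf}
$N\models\ZF$.
\end{lemma}

\begin{proof}
As $N$ is an increasing union of transitive models of $\ZF$, only Separation, Collection and Power Set need proof. Let $\dot a,\dot z\in\HS_\eta$ and $a=\dot a^G$.

\emph{Separation.} The name
\[ \{(\dot x,p)\mid\dot x\in\dom\dot a,\ p\in P_\eta,\ p\Vdash\dot x\in\dot a\wedge\varphi(\dot x,\dot z)\} \]
is fixed by every $g$ that fixes $\dot a$ and $\dot z$, so it is in $\HS_\eta$. By Lemma~\ref{restrict} with $T=[\rho,\eta]\times\mu$, its value is $\{x\in a\mid N\models\varphi(x,\dot z^G)\}$.

\emph{Collection.} Consider the pairs $(\dot x,r)\in\dom\dot a\times P_\eta$ for which there are $p\in P$ and $\dot y\in\HS$ with $p^{\leq\eta}=r$ and $p\Vdash\varphi(\dot x,\dot y,\dot z)$. By Collection in $M$ there are $\zeta$ and $\alpha$ such that, for each of these pairs, some such $\dot y$ lies in $\HS_\zeta$ and has name rank $<\alpha$. The name
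\[ \dot Y=\{(\dot y,\emptyset)\mid\dot y\in\HS_\zeta\text{ has name rank}<\alpha\} \]
is fixed by all of $\Gamma$. By Lemma~\ref{restrict} with $T=[\rho,\eta]\times\mu$, each of the pairs satisfies $r\Vdash\exists y\in\dot Y\,\varphi(\dot x,y,\dot z)$. By the truth lemma, every $x\in a$ that has a witness in $N$ has one in $\dot Y^G$.

\emph{Power Set.} Choose a regular $\zeta\geq\max(\eta,\mu,|P_\eta|,|\dom\dot a|)$. We show that every $b\subseteq a$ in $N$ belongs to $N_\zeta$. The power set of $a$ in $N_\zeta$ is then its power set in $N$.

Let $\dot b$ be a name for $b$ with support $(E,D)$. Put $c=c_E^{>\eta}$ and $U=Q_E^{>\zeta}$. Let $R$ be the set of conditions $p\cup q$, where $p\in P_\eta$ and $q\in Q_E$ has entries only at levels in $(\eta,\zeta]$. By $\GCH$, $|R|\leq\zeta$. Lemma~\ref{restrict} with $T=([\rho,\eta]\times\mu)\cup E$ shows that, for $\dot x\in\dom\dot a$,
\[ \dot x^G\in b\iff\exists r\in R\cap G\ \exists u\in U\cap G\ \ r\cup u\cup c\Vdash\dot x\in\dot b. \]
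Since $U$ is $\leq\zeta$-closed, densely many $u\in U$ have the following property: for all $(\dot x,r)\in\dom\dot a\times R$, if $r\cup u'\cup c\Vdash\dot x\in\dot b$ for some $u'\leq u$ in $U$, then already $r\cup u\cup c\Vdash\dot x\in\dot b$. Fix such a $u$ in $G$. The displayed equivalence then holds with this one $u$ for all $\dot x$. So, with $u^*=u\cup c^{>\zeta}\in G$,
\[ \dot b'=\{(\dot x,p)\mid\dot x\in\dom\dot a,\ p\in P_\zeta,\ p\cup u^*\Vdash\dot x\in\dot b\} \]
is a name for $b$. If $g$ fixes a common support of $\dot a$ and $\dot b$, then $g^{\leq\zeta}$ fixes $\dot a$, $\dot b$ and $u^*$. Hence $g\dot b'=g^{\leq\zeta}\dot b'=\dot b'$, and $\dot b'\in\HS_\zeta$.
\end{proof}

Below, $\op(\dot x,\dot y)$ is the canonical name for an ordered pair.

\begin{lemma}\label{dc}
$N\models\DC_{<\mu}$.
\end{lemma}

\begin{proof}
Let $\eta\geq\mu$ and $M'=M[G\cap P_\eta]$, a model of $\ZFC$. We claim that every $f:\delta\to N_\eta$ in $M'$ with $\delta<\mu$ belongs to $N_\eta$. By induction on $\delta$ it suffices to treat the case that $\delta$ is regular in $M$, since otherwise $f$ is the union of a shorter sequence of proper initial segments, or is finite, or adds one term to a shorter sequence.

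In $M'$ choose names $\dot x_j\in\HS_\eta$ for the values $f(j)$. The forcing $P_\eta$ is the product of $Q^{\leq\delta}$ and the forcing made up of the remaining Cohen entries and all colours. The second factor is $\leq\delta$-closed, because $\delta$ many conditions together use fewer than $\mu$ columns. By (E3), $(\dot x_j\mid j<\delta)\in M[G\cap Q^{\leq\delta}]$. So $M$ contains a sequence of maximal antichains $W_j\subseteq Q^{\leq\delta}$ of size $\leq\delta$, and a family of names $\dot x_{j,s}\in\HS_\eta$ for $s\in W_j$, such that $\dot x_j=\dot x_{j,s}$ when $s\in W_j\cap G$. Then
\[ \{(\op(\check\jmath,\dot x_{j,s}),s)\mid j<\delta,\ s\in W_j\} \]
is a name for $f$. It involves only $\delta$ many names $\dot x_{j,s}$ and conditions $s$, and one support fixes them all. This proves the claim.

Given an instance $(X,R)$ of $\DC_\delta$ in $N$ with $\delta<\mu$, take $\eta\geq\mu$ with $X,R\in N_\eta$, and build the required sequence recursively in $M'$. By the claim each initial segment lies in $N$, so the recursion continues. The whole sequence lies in $N$ as well.
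\end{proof}

We now compute $\theta^N$. The lower bound comes from the colouring.

\begin{lemma}\label{lower}
If $\kappa\geq\rho$ is a cardinal and $0<\delta<F(\kappa)$, then $N$ contains a surjection from $\Pow(\kappa)^N$ onto $\delta$.
\end{lemma}

\begin{proof}
For a step function $t:[\rho,\kappa]\to\mu$, let $\dot w_t$ be the canonical name for
\[ w_t=\{(\nu,\xi)\mid\nu\in[\rho,\kappa]\text{ regular},\ \textstyle(\bigcup G)(\nu,t(\nu),\xi)=1\}\subseteq(\kappa+1)\times\kappa. \]
It is a $Q_E$-name for $E=[\rho,\kappa]\times\ran t$. For $g=(\pi,\sigma)$ we have $g\dot w_t=\dot w_{\pi t}$, where $\pi t$ is the step function $\nu\mapsto\pi_\nu(t(\nu))$.

If $t(\kappa)\neq t'(\kappa)$, then $t(\nu)\neq t'(\nu)$ for some regular $\nu$. Indeed, we can take $\nu=\kappa$ if $\kappa$ is regular, and any large enough successor cardinal below $\kappa$ otherwise. By genericity it follows that $w_t\neq w_{t'}$.

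Let $p_{i,a}$ be the condition whose only entry gives $(\kappa,i)$ the colour $a$, and put
\[ \dot S_{\kappa,\delta}=\{(\op(\dot w_t,\check a),\,p_{t(\kappa),a})\mid t:[\rho,\kappa]\to\mu\text{ a step function},\ a<\delta\}. \]
This name is fixed by every $(\pi,\sigma)$ such that $\sigma_\kappa$ fixes $\delta$ pointwise, so it is in $\HS$. Its value sends $w_t$ to the colour of $(\kappa,t(\kappa))$ whenever that colour is less than $\delta$. By the previous paragraph it is a function. Every condition leaves some column unused, so by density its range is $\delta$. Extend it by the value $0$, and identify $(\kappa+1)\times\kappa$ with $\kappa$.
\end{proof}

For the upper bound we use that $\Gamma$ can act on the levels $\leq\kappa$ without disturbing the higher ones.

\begin{lemma}\label{upper}
If $\kappa\geq\rho$ is a cardinal, then no $f:\Pow(\kappa)^N\to F(\kappa)$ in $N$ is surjective.
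\end{lemma}

\begin{proof}
Let $\dot f$ be a name for $f$ with support $(E,D)$, where $E=[\rho,\eta]\times e$ and $\eta\geq\kappa$. Put $\lambda=\min(\kappa,\mu)$ and fix $e^*\subseteq\mu\setminus e$ of size $\lambda$. For $\nu\in[\rho,\kappa]$ let $C_\nu=\{c_E(\nu,i)\mid i\in e\}$. Since $F(\nu)\geq\mu$, the set $F(\nu)\setminus(C_\nu\cup D_\nu)$ has size $F(\nu)$. Fix a subset $B_\nu$ of it of size $\lambda$. All these choices are made in $M$.

Call a pair $(\tau,r)$ \emph{normal} if
\begin{itemize}
\item $\tau$ is a $\kappa$-name and $r\in P_\kappa$;
\item at levels $\geq\rho$, both use only columns from $e\cup e^*$;
\item $r\supseteq c_E^{\leq\kappa}$, and all colours of $r$ at level $\nu$ lie in $B_\nu\cup C_\nu\cup D_\nu$.
\end{itemize}

\emph{There are fewer than $F(\kappa)$ normal pairs.} Let $\alpha=\kappa+\beta+|e|$. Then $\alpha^\kappa<F(\kappa)$. If $\kappa\geq\mu$, this is (A). If $\kappa<\mu$, then $\alpha<F(\kappa)$ by (A) and (B), and (C) applies with $\delta=\kappa$.

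A member of $Q^{\leq\kappa}$ that uses only columns from $e\cup e^*$ at levels $\geq\rho$ consists of at most $\kappa$ entries from a fixed set of size $\leq\alpha$. So there are at most $\alpha^\kappa$ possibilities for $\tau$ and for the Cohen part of $r$. The colouring of $r$ is prescribed on the columns in $e$. On the columns in $e^*$ it has at most $\kappa$ entries, and there are at most $\alpha^\kappa$ possibilities for the set of those with colours in the sets $B_\nu\cup C_\nu$.

The remaining entries have colours in the sets $D_\nu$. They occupy fewer than $\mu$ levels and fewer than $\mu$ columns, so their number is some $\delta<\min(\kappa^+,\mu)$. They come from a fixed set of size at most
\[ \alpha'=\kappa+\sum_{\nu\in[\rho,\kappa]}|D_\nu|. \]
The sum has fewer than $\mu$ nonzero terms, each below $F(\kappa)$ by monotonicity. So $\alpha'<F(\kappa)$ by (B). By $\GCH$, the powers $(\alpha')^\delta$ for $0<\delta<\min(\kappa^+,\mu)$ take at most the two values $\alpha'$ and $(\alpha')^+$. By (C), the largest value taken is below $F(\kappa)$. This completes the count.

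\emph{The normal pairs account for all values of $f$.} In $M[G_E]$ define a partial function $v$ from the normal pairs to $F(\kappa)$ by setting $v(\tau,r)=\gamma$ if there is $u\in G_E^{>\kappa}$ with
\[ r\cup u\cup c_E^{>\kappa}\Vdash\text{``$\dot f$ is a function and $\dot f(\tau)=\check\gamma$''}.\tag{$*$} \]
There is at most one such $\gamma$, since any two such conditions $u$ are compatible. Note that $r$ is not required to be in $G$.

Suppose that $f(X)=\gamma$. By Lemma~\ref{approx}, $X$ has a $\kappa$-name $\tau$. Take $p\in G$ with $p\supseteq c_E$ that forces the statement in $(*)$. By Lemma~\ref{restrict}, $p\res T$ forces it too, where $T=E\cup([\rho,\kappa]\times e_\tau)$. Now $p\res T=r\cup u\cup c_E^{>\kappa}$ with $r\in P_\kappa$ and $u\in G_E^{>\kappa}$.

Since $|e_\tau|\leq\lambda$ and $|e_\tau|<\mu$, some permutation of $\mu$ fixes $e$ pointwise and maps $e_\tau\setminus e$ into $e^*$. Let $\pi_\nu$ be this permutation for all $\nu\in[\rho,\kappa]$. At such a level $\nu$, the condition $r$ uses at most $|e_\tau|$ colours outside $C_\nu\cup D_\nu$. Choose $\sigma_\nu$ fixing $C_\nu\cup D_\nu$ pointwise and mapping these colours into $B_\nu$. Above $\kappa$ let $\pi_\nu$ and $\sigma_\nu$ be the identity.

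Then $g=(\pi,\sigma)\in\Fix(E,D)$, and $g$ fixes $\dot f$, $u$ and $c_E$. So $(g\tau,gr)$ is normal and satisfies $(*)$ with the same $u$ and $\gamma$. Hence $\gamma\in\ran v$.

Thus $\ran f\subseteq\ran v$. In $M[G_E]$ the set $\ran v$ has size less than $F(\kappa)$, and $F(\kappa)$ is a cardinal there. So $f$ is not surjective.
\end{proof}

By Lemmas \ref{approx}--\ref{upper}, $N$ is a cofinality-preserving extension of $M$ that satisfies $\DC_{<\mu}$, and $\theta^N(\kappa)=F(\kappa)$ for all $\kappa\geq\rho$. Below $\rho$ it behaves like Easton's model.

\begin{lemma}\label{low}
Let $\kappa<\rho$ be an infinite cardinal and $\beta_\kappa=\sup\{h(\nu)\mid\nu\leq\kappa\text{ regular}\}$. If $\beta_\kappa\geq\kappa$, then $\theta^N(\kappa)=(\beta_\kappa^\kappa)^+$. If $\rho>\aleph_0$, then $N\models\AX$.
\end{lemma}

\begin{proof}
By Lemma~\ref{approx}, every subset of $\kappa$ in $N$ has a $\kappa$-name. These are $Q_\emptyset$-names, and there are at most $\beta_\kappa^\kappa$ of them. So $\Pow(\kappa)^N$ is the power set of $\kappa$ in $M[G_\emptyset]\subseteq N$, where it is well-ordered of size at most $\beta_\kappa^\kappa$. On the other hand, $M[G_\emptyset]$ contains $\beta_\kappa$ distinct Cohen subsets of cardinals $\leq\kappa$, and every $\kappa$-sequence of them is coded by a subset of $\kappa$. So the size is exactly $\beta_\kappa^\kappa$.

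If $\rho>\aleph_0$, then by Lemma~\ref{approx} and (E3) every $\omega$-sequence of ordinals in $N$ lies in $M[G_\emptyset]$. This model satisfies $\ZFC$, so $\AX$ holds in $N$.
\end{proof}

It remains to see that the restrictions are necessary. For $\mu=\aleph_1$, the arguments for iii and iv below are those of \cite[Section 2]{FK18}. We use Jensen's Covering Theorem \cite[Chapter 18]{Jech}: in $\ZFC$, if $0^\sharp$ does not exist, then every set $X$ of ordinals is contained in a constructible set of size at most $|X|+\aleph_1$.

\begin{lemma}\label{nec}
Let $N$ be any extension of a ground model $M$ that satisfies $\DC_{<\mu}$ and realizes $F$. Then i--iv of Theorem~\ref{thm2} hold, and v holds if $M\models V=L$. If $\Pow(\omega)$ is well-orderable in $N$, then $F(\aleph_0)=\beta^+$ for a cardinal $\beta$, and $\beta^\kappa<F(\kappa)$ for all $\kappa$.
\end{lemma}

\begin{proof}
Argue in $N$. Conditions i and ii are theorems of $\ZF$. We use that $\DC_{<\mu}$ gives choice for families indexed by an ordinal below $\mu$, and that $\Pow(\kappa)^\kappa$ is in bijection with $\Pow(\kappa)$.

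If $\theta(\kappa)<\mu$, then $\Pow(\kappa)$ is well-orderable. Otherwise $\DC_{\theta(\kappa)}$ would give an injection of $\theta(\kappa)$ into $\Pow(\kappa)$, and hence a surjection in the other direction. So a limit value $\theta(\kappa)$ is at least $\mu$. Suppose that its cofinality $\delta$ is less than $\mu$. Choosing surjections onto $\delta$ many ordinals cofinal in $\theta(\kappa)$, we can map $\delta\times\Pow(\kappa)$ onto $\theta(\kappa)$. Since $\delta<\theta(\kappa)$, we can also map $\Pow(\kappa)$ onto $\delta\times\Pow(\kappa)$. This contradiction proves iii.

Suppose that $\theta(\kappa)=\alpha^+$ and $\delta=\cf\alpha<\min(\kappa^+,\mu)$. By choice for $\delta$-indexed families, a surjection from $\Pow(\kappa)$ onto $\alpha$ induces one from $\Pow(\kappa)^\delta$ onto the set of all functions from $\delta$ to $\alpha$. By K\"onig's Theorem, those functions that lie in $M$ already form a well-orderable set of size at least $\alpha^+$. So $\Pow(\kappa)$ maps onto $\alpha^+$. This contradiction proves iv.

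If an ordinal $\beta$ injects into $\Pow(\kappa)$, then the cardinal $\beta^\kappa$ of $M$ injects into $\Pow(\kappa)^\kappa$, so $\beta^\kappa<\theta(\kappa)$. Taking $\beta=|\Pow(\omega)|$ gives the last assertion of the lemma.

Finally, let $M\models V=L$, and let $\kappa$ be as in v. Then $\kappa<\mu$. Each $\Pow(\nu)$ with $\nu<\kappa$ is well-orderable, so by choice the set $B$ of bounded subsets of $\kappa$ is well-orderable. Its size is $\beta_\kappa$, and hence $\beta_\kappa^\kappa<\theta(\kappa)$ by the previous paragraph. Fix a bijection $b:B\to\beta_\kappa$, a set of ordinals $Z$ coding it, and a cofinal sequence $(\kappa_j\mid j<\cf\kappa)$ in $\kappa$ from $M$.

A set $x\subseteq\kappa$ is determined by $X=\{b(x\cap\kappa_j)\mid j<\cf\kappa\}$. The model $L[Z,x]$ has the same cardinals as $L$, so $0^\sharp$ does not exist in it. By covering there is $Y\in L$ of order type less than $\kappa$ with $X\subseteq Y\subseteq\beta_\kappa$. Now $X$ is determined by $Y$ and by its image under the transitive collapse of $Y$, which is a member of $B$. So $\Pow(\kappa)$ is a surjective image of $([\beta_\kappa]^{<\kappa})^L\times B$. This set is well-orderable of size at most $\beta_\kappa^\kappa$, which proves v.
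\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Necessity is Lemma~\ref{nec}. Assume i--v, and let $\rho$ be the least infinite regular cardinal with $F(\rho)\geq\mu$. Then $\rho\leq\mu$. For regular $\nu<\rho$, condition iii shows that $F(\nu)$ is a successor cardinal. Let $h(\nu)$ be its predecessor. By iv, $\cf h(\nu)>\nu$. Moreover $\beta\leq\mu$, and $\beta<\mu$ if $\rho<\mu$.

Let $\kappa\geq\rho$. Then $F(\kappa)\geq\mu$, so (B) follows from iii. For (C) we may assume $\alpha\geq\kappa$. Then $\alpha^\delta\leq\alpha^+$ by $\GCH$, and if $\alpha^+=F(\kappa)$, then $\alpha^\delta\leq\alpha$ by iv. For (A), if $\kappa\geq\mu$, then $(\kappa+\beta)^\kappa=\kappa^+<F(\kappa)$. If $\kappa<\mu$, then $\kappa+\beta<\mu\leq F(\kappa)$, and (C) applies.

So the construction yields a cofinality-preserving extension $N\models\DC_{<\mu}$ with $\theta^N(\kappa)=F(\kappa)$ for all $\kappa\geq\rho$. For $\kappa<\rho$ we use Lemma~\ref{low}. If $\kappa$ is regular, then $\beta_\kappa^\kappa=h(\kappa)^\kappa=h(\kappa)$, so $\theta^N(\kappa)=F(\kappa)$. If $\kappa$ is singular, the same equation is condition v.
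\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The first assertion is Theorem~\ref{thm2} for $\mu=\aleph_1$, where v is vacuous. Since $\AX$ makes $\Pow(\omega)$ well-orderable, the additional conditions in the second assertion are necessary by Lemma~\ref{nec}.

Suppose that they hold, with $F(\aleph_0)=\beta^+$. Apply the construction with $\rho=\mu=\aleph_1$ and $h(\aleph_0)=\beta$. Condition (A) follows from i and $\beta^\kappa<F(\kappa)$, while (B) and (C) follow from iii and iv as above. By Lemma~\ref{low}, $N\models\AX$ and $\theta^N(\aleph_0)=(\beta^{\aleph_0})^+=\beta^+$.
\end{proof}

Two points lie outside these results. First, we do not claim that v is necessary over ground models with large cardinals, where it involves the singular cardinals problem of $\ZFC$. Second, our proof of iv uses the ground model. Whether $\ZF+\DC$ by itself rules out $\theta(\kappa)=\alpha^+$ with $\cf\alpha=\omega$ is asked in \cite[Section 2]{FK18}, and we leave this open. It is noted there that a counterexample requires both the failure of $\AX$ and the existence of $0^\sharp$.

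\end{document}
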